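\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\QQ{{\mathbb Q}}
\DeclareMathOperator{\divisor}{div}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Brill-Noether ranks of general metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim, Payne, and Potashnik asked whether the Brill-Noether rank $w^r_d$ takes its expected value on a dense set of metric graphs of genus $g$ without separating edges. Jensen found a counterexample for one triple $(g,r,d)$ with negative Brill-Noether number $\rho$. We show that when $\rho \geq 0$ the answer is negative for all but finitely many nontrivial pairs $(r, g-d+r)$, in every genus. In the first nontrivial case, that of $w^1_{g-1}$, we show that it is positive.

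We also determine, up to an asymptotic factor of two, how special a divisor on a general graph without separating edges can be. The least degree in which rank $r$ occurs on an open set has order $r \log (g/r)$.
\end{abstract}

\maketitle

\section{Introduction}

The Brill-Noether Theorem says that the divisor classes of degree $d$ and rank at least $r$ on a general curve of genus $g$ form a family of dimension
\[
\rho(g,r,d) = g - (r+1)(g-d+r)
\]
when $0 \leq \rho \leq g$, and that there are none when $\rho < 0$. Baker and Norine introduced a rank for divisors on graphs \cite{BN}, and Cools, Draisma, Payne, and Robeva proved the same statement for a generic chain of loops \cite{CDPR}. This paper asks how much of it holds for \emph{every} graph with generic edge lengths. Separating edges produce trivial counterexamples, so we work in the moduli space of \textbf{bridgeless} metric graphs, those that have no such edges.

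Let $\Gamma$ be a metric graph of genus $g$, and let $W^r_d(\Gamma)$ be its set of divisor classes of degree $d$ and rank at least $r$. Lim, Payne, and Potashnik found an open set of bridgeless graphs of genus 4 on which $W^1_3$ has excess dimension, and proposed a substitute for this dimension \cite{LPP}. The \textbf{Brill-Noether rank} $w^r_d(\Gamma)$ is the largest $w$ such that each effective divisor of degree $r+w$ is contained in an effective divisor of degree $d$ and rank at least $r$. It is $-1$ when $W^r_d(\Gamma)$ is empty. They proved that $w^r_d$ is upper semicontinuous, that $w^r_d \geq \min\{\rho, g\}$, and that $w^1_3 = \rho$ in their examples. They left open whether $w^r_d$ takes the expected value on a dense set of bridgeless graphs.

This is a separate question for each triple $(g,r,d)$. Jensen answered it for $(8,2,7)$, where $\rho = -1$, by showing that $W^2_7$ is nonempty for every metric on the Heawood graph \cite{Jensen}. We consider all triples. Throughout, we write
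\[
b = g-d+r, \qquad \mbox{so that} \qquad \rho = d - r - rb.
\]
The loci with $r = 0$ or $b \leq 1$ are described by Riemann-Roch, so the nontrivial cases are those with $r \geq 1$ and $b \geq 2$. When $\rho \geq 0$, a single open set gives counterexamples in nearly all of them.

\begin{thm} \label{thm:excess}
For each $g \geq 6$ there is a nonempty open set of bridgeless metric graphs $\Gamma$ of genus $g$ such that
\[
w^r_d(\Gamma) > \rho(g,r,d)
\]
for all $r \geq 1$ and $b \geq 2$ with $r + b \geq 40$ and $\rho(g,r,d) \geq 0$.
\end{thm}

\noindent The proof also gives $w^r_d - \rho \geq rb - 3r - 2b$ in this range. On the other hand, there are infinitely many nontrivial triples for which the answer is positive. We call a metric graph \textbf{general} if it is trivalent and its edge lengths are linearly independent over $\QQ$.

\begin{thm} \label{thm:positive}
If $\Gamma$ is a general bridgeless metric graph of genus $g \geq 4$, then $w^1_{g-1}(\Gamma) = g-4$.
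\end{thm}

\noindent General graphs are dense among bridgeless graphs. By semicontinuity, $w^1_{g-1}$ therefore equals $\rho(g,1,g-1)$ on a dense open set. For $g = 4$ and loops of loops with arbitrary edge lengths, the equality is proved in \cite{LPP}. Some hypothesis on the lengths is needed in higher genus, even for nonhyperelliptic graphs, by examples of Coppens \cite{Coppens}.

When $\rho$ is negative, the question is whether $W^r_d$ is empty on a dense set. Here a weak form of the Brill-Noether Theorem holds for every combinatorial type.

\begin{thm} \label{thm:lower}
Let $\Gamma$ be a general bridgeless metric graph of genus $g$. If $\Gamma$ has a divisor of degree $d$ and rank at least $r \geq 1$, then
\[
g/r \leq 10^5 \, (d/r)^2 \, 4^{d/r}.
\]
In particular, $d \geq (\frac12 - o(1)) \, r \log_2 (g/r)$ as $g/r \to \infty$.
\end{thm}

\noindent The classical bound is $d \geq r + rg/(r+1)$. The logarithm cannot be avoided, even for 3-connected graphs.

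\begin{thm} \label{thm:upper}
For each $g \geq 3$ there is a nonempty open set of bridgeless metric graphs of genus $g$ that have, for every $1 \leq r \leq g$, a divisor of rank at least $r$ and degree at most
\[
r \log_2(g/r) + 4r.
\]
There is a nonempty open set of 3-connected graphs on which the same holds with $2r \log_2(g/r) + 6r$.
\end{thm}

\begin{rem}
These results fall short of a complete classification in two places. For $\rho \geq 0$, we do not settle all of the finitely many pairs $(r,b)$ with $r + b < 40$, and the constant 40 is not optimized. For $\rho < 0$, an asymptotic factor of two separates Theorems~\ref{thm:lower} and~\ref{thm:upper}.
\end{rem}

\begin{rem}
If one considers tropical morphisms to trees instead of divisors of rank one, Cools and Draisma showed that the classical gonality is attained on a dense open set \cite{CD}. Their examples, like ours, attach long edges to a smaller graph. The use of independent edge lengths to force a divisor to leave a point on each cycle that it crosses goes back to \cite{CDPR}.
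\end{rem}

\section{Preliminaries}

We fix notation and state the standard facts that we need. See \cite{GK, HMY, Luo, MZ} for details.

\subsection{Divisors}
We write $g(X)$ for the first Betti number of a graph $X$, whether or not it is connected. For a divisor $D$, we write $D|_X$ for the part of $D$ supported on a subset $X$, and $\|D\|$ for the sum of the absolute values of its coefficients.

All functions on a metric graph are continuous and piecewise linear with integer slopes. The coefficient of a point in $\divisor(f)$ is the sum of the \emph{outgoing} slopes of $f$ there. Let $R(D)$ be the set of functions $f$ such that $D + \divisor(f)$ is effective. If $f \in R(D)$, then every slope of $f$ has absolute value at most $\|D\|$, as one sees by summing $\divisor(f)$ over a superlevel set of $f$.

The set $R(D)$ is closed under pointwise maxima. Moreover, if $f(v) = f'(v)$, then the coefficient of $v$ in $\divisor(\max\{f,f'\})$ is at least its coefficient in $\divisor(f)$.

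\subsection{Ranks of divisors}
A divisor $D$ has \textbf{rank} at least $r$ if $D - A$ is equivalent to an effective divisor for every effective $A$ of degree $r$. By a theorem of Luo \cite{Luo}, it suffices to test divisors $A$ supported on the vertices of a loopless model. The Riemann-Roch Theorem \cite{BN, GK, MZ} says that
\[
r(D) - r(K-D) = \deg D - g + 1,
\]
where $K$ is the canonical divisor. In particular, every divisor of degree at least $g$ is equivalent to an effective divisor.

\subsection{Brill-Noether ranks}
Suppose $\rho \geq 0$ and $0 \leq k < rb$. If each effective divisor $E$ of degree $d-k$ has an effective complement $P$ of degree $k$ such that $r(E+P) \geq r$, then the definition gives
\begin{equation} \label{eq:completion}
w^r_d(\Gamma) \geq d - r - k > \rho.
\end{equation}

\section{Graphs with long handles}

Fix $g \geq 6$ and let $n = \lfloor g/3 \rfloor$. Start with a segment, called the \textbf{spine}, marked with distinct points in the order
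\[
x_1, \ x_2, \ y_1, \ x_3, \ y_2, \ \ldots, \ x_n, \ y_{n-1}, \ y_n,
\]
where $x_1$ and $y_n$ are the endpoints. Join $x_i$ to $y_i$ by a \textbf{handle} $H_i$, which is a path of five edges whose second and fourth edges are doubled. Each handle adds 3 to the genus. Insert $g - 3n$ further doubled edges into the last edge of $H_n$, so that the total genus is $g$. We regard $H_i$ as an open set, which does not contain $x_i$ or $y_i$. The resulting graph is bridgeless, and it is trivalent once $x_1$ and $y_n$ are suppressed.

Let $\Gamma$ be a metric graph of this type, and let $z_i$ be the midpoint of the first edge of $H_i$. By adding or subtracting three points, we can put the part of any divisor on a handle into a standard form.

\begin{lem} \label{lem:reset}
Let $M$ be a divisor with $\|M\| \leq 5g$, let $J \subset \{1, \ldots, n-1\}$, and let $\epsilon = \pm 1$. There is an effective divisor $P$ of degree $3|J|$ and a divisor $M' \sim M + \epsilon P$ such that
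\begin{enumerate}
\item $M'|_{H_i} = z_i$ for each $i \in J$, and
\item $M'$ agrees with $M$ away from the closures of these handles.
\end{enumerate}
Furthermore, $\|M'\|$ is bounded by a constant that depends only on $g$.
\end{lem}

\begin{proof}
For $i \in J$, identify $x_i$ and $y_i$ in the closure of $H_i$ to a single point $o$. This gives a metric graph of genus 3. Choose the integer $c$ so that $\epsilon(z_i + c\,o - M|_{H_i})$ has degree 3. By Riemann-Roch, this divisor is equivalent to an effective divisor $P_i$. Hence there is a function $f_i$ with $f_i(o) = 0$ and
\[
M|_{H_i} + \epsilon P_i + \divisor(f_i) = z_i + c\,o.
\]
Extend $f_i$ by zero to $\Gamma$, and regard $P_i$ as a divisor on $\Gamma$ by replacing $o$ with $x_i$. Then $P = \sum P_i$ and $M' = M + \epsilon P + \sum \divisor(f_i)$ satisfy (1) and (2). We have $|c| \leq \|M\| + 4$, so the displayed equation bounds the slopes of $f_i$ by $2\|M\| + 8$. This gives the last assertion.
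\end{proof}

Fix a number $N$ that exceeds the constant in Lemma~\ref{lem:reset} by at least $g$. For the rest of this section, we assume that the spine has length less than 1 and that the first edge of each handle has length greater than $2N$. Such graphs form a nonempty open subset of the moduli space.

For a set of indices $I$, let $\Gamma_I$ be the graph obtained by deleting the handles $H_i$ with $i \in I$. The next lemma shows that one point on a handle allows us to delete it, and so to lower the genus by three.

\begin{lem} \label{lem:insulate}
Let $D$ be a divisor on $\Gamma$ such that $\|D\| \leq N$ and $D|_{H_i} \geq z_i$ for each $i \in I$. If $D|_{\Gamma_I}$ is equivalent to an effective divisor on $\Gamma_I$, then $D$ is equivalent to an effective divisor on $\Gamma$.
\end{lem}

\begin{proof}
Choose a function $f$ on $\Gamma_I$ in $R(D|_{\Gamma_I})$. Its slopes are bounded by $N$, so $|f(x_i) - f(y_i)| < N$ for all $i$. For $i \in I$, extend $f$ over $H_i$ as follows. Take the segment of length $|f(x_i) - f(y_i)|$ that starts at $z_i$ and points toward whichever of $x_i$ and $y_i$ has the smaller value. It lies in the first edge of $H_i$. Let $f$ decrease with slope 1 along this segment, and let it be locally constant on the rest of the handle. This moves a point from $z_i$ to the other end of the segment and changes nothing else, so the extension is in $R(D)$.
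\end{proof}

\begin{prop} \label{prop:rank}
Let $M'$ be as in Lemma~\ref{lem:reset}, and let $t = |J|$. If $0 \leq s \leq t$ and
\[
\deg M' - s \geq g - 2(t-s),
\]
then $M'$ has rank at least $s$.
\end{prop}

\begin{proof}
Let $A$ be effective of degree $s$. Choose $I \subset J$ of size $t-s$ such that $A$ misses $H_i$ for each $i \in I$. The restriction of $M' - A$ to $\Gamma_I$ has degree
\[
\deg M' - s - (t-s) \geq g - 3(t-s) = g(\Gamma_I).
\]
Apply Riemann-Roch on $\Gamma_I$, and then Lemma~\ref{lem:insulate}.
\end{proof}

For $r \geq 2$, we apply this proposition either to a divisor or to its residual. Rank one needs a further saving, which comes from choosing the handles near a suitable middle point of the spine.

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
In each of three cases we find an integer $k < rb$ for which \eqref{eq:completion} applies. Note that $3t < rb$ implies $t \leq n-1$, because $\rho \geq 0$ gives $rb \leq g - b \leq g-2$.

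\bigskip

\noindent \emph{Case 1:} Suppose $2 \leq r \leq b$. Let $t = r + \lceil b/2 \rceil$ and $k = 3t$. Since $b \geq 20$,
\[
rb - k \geq (r - \tfrac32)(b-3) - 6 > 0.
\]
Given an effective divisor $E$ of degree $d-k$, apply Lemma~\ref{lem:reset} with $M = E$, $\epsilon = 1$, and $|J| = t$. We have $d - r = g - b \geq g - 2(t-r)$, so Proposition~\ref{prop:rank} gives $r(E+P) \geq r$.

The same argument works whenever this value of $k$ is less than $rb$. Since $k \leq 3r + 2b$ and $w^r_d \geq \rho$, it also gives the bound stated after the theorem.

\bigskip

\noindent \emph{Case 2:} Suppose $2 \leq b < r$. Let $t = b - 1 + \lceil (r+1)/2 \rceil$ and $k = 3t$. Since $r \geq 21$,
\[
rb - k \geq (r-3)(b - \tfrac32) - \tfrac92 > 0.
\]
Given an effective divisor $E$ of degree $d-k$, apply Lemma~\ref{lem:reset} with $M = K - E$, $\epsilon = -1$, and $|J| = t$. For $s = b-1$ we have $\deg M' - s = g - r - 1 \geq g - 2(t-s)$. Hence $r(K - E - P) \geq b-1$, and Riemann-Roch gives $r(E+P) \geq r$.

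\bigskip

\noindent \emph{Case 3:} Suppose $r = 1$, so $b \geq 39$ and $g \geq 2b$. Let
\[
u = \lfloor (b-7)/2 \rfloor, \qquad t = \lceil (b-u)/2 \rceil, \qquad k = 3t + 2.
\]
Then $t \leq (b+10)/4$, which gives $k < b$ and $n - t - 2 \geq 2$. Let $E$ be effective of degree $d - k = g - b - 3t - 1$.

For $2 \leq j \leq n-1$, let $L_j$ be the union of $H_1, \ldots, H_{j-1}$ and the spine from $x_1$ to $y_{j-1}$. Let $R_j$ be the union of $H_{j+1}, \ldots, H_n$ and the spine from $x_{j+1}$ to $y_n$. In $\Gamma \smallsetminus H_j$, these two subgraphs are joined by a separating edge. Set
\[
\lambda_j = g(L_j) - \deg E|_{L_j \cup H_j}, \qquad \mu_j = g(R_j) - \deg E|_{H_j \cup R_j}.
\]
If $j' = j + t + 1 \leq n-1$, then
\[
\lambda_j + \mu_{j'} \geq g - 3(t+2) - \deg E = b - 5.
\]
Since $\mu_{n-1} \leq 5$, it follows that $\lambda_{n-t-2} \geq b - 10 \geq u$. Also $\lambda_2 \leq 3 < u$, and $\lambda_{j+1} \leq \lambda_j + 3$. Let $j$ be the least index with $\lambda_j \geq u$. Then $\lambda_j \leq u+2$, so $\mu_{j'} \geq b - 7 - u \geq u$.

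Apply Lemma~\ref{lem:reset} with $M = E + z_j + z_{j'}$, $\epsilon = 1$, and $J = \{j+1, \ldots, j'-1\}$. The resulting divisor $M'$ has degree $d$ and agrees with $M$ on $L_j \cup H_j$ and on $H_{j'} \cup R_{j'}$. It remains to show that $M' - q$ is equivalent to an effective divisor for every point $q$.

The sets $L_j \cup H_j$ and $H_{j'} \cup R_{j'}$ are disjoint, so one of them misses $q$. Suppose it is the second. Let $I$ consist of $j'$ together with $t-1$ indices $i \in J$ such that $q \notin H_i$. The closure $X$ of $\Gamma_I \smallsetminus R_{j'}$ is connected, has genus $g - g(R_{j'}) - 3t$, and meets $R_{j'}$ in one point. The part of $M' - q$ on $\Gamma_I \smallsetminus R_{j'}$ has degree
\[
(d-1) - \big(g(R_{j'}) - \mu_{j'} + 1\big) - (t-1) = g(X) + 2t + \mu_{j'} - b \geq g(X).
\]
It is therefore equivalent to an effective divisor on $X$. Extend the function giving this equivalence by a constant over $R_{j'}$, where $M' - q$ is already effective. Lemma~\ref{lem:insulate} now applies. If instead $q$ is not in $L_j \cup H_j$, use the same argument with $j$, $L_j$, and $\lambda_j$ in place of $j'$, $R_{j'}$, and $\mu_{j'}$.
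\end{proof}

\section{Divisors on general graphs}

In this section $\Gamma$ is a general bridgeless metric graph and $G$ is its underlying trivalent graph. The edge lengths enter only through the following observation.

\begin{lem} \label{lem:flat}
Suppose a cycle is divided into segments whose lengths are linearly independent over $\QQ$. If $f$ is linear on each segment, then $f$ is constant on the cycle.
\end{lem}

\begin{proof}
The total change in $f$ around the cycle is zero. This is an integer relation among the lengths, and its coefficients are the slopes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
The inequality $w^1_{g-1}(\Gamma) \geq g-4$ is proved in \cite{LPP}. For the reverse inequality, we construct an effective divisor $E$ of degree $g-2$ such that $E + p$ has rank zero for every point $p$.

A bridgeless trivalent graph has no cut vertex, so $G$ contains a subgraph $\Theta$ consisting of three internally disjoint paths between two vertices $v$ and $v'$. Extend a spanning tree of $\Theta$ to a spanning tree of $G$. There are $g-2$ edges that lie in neither this tree nor $\Theta$, and every cycle that avoids them lies in $\Theta$. Let $E$ consist of one interior point on each of these edges, chosen so that the edge lengths remain linearly independent after subdividing at $E$. Let $D = E + p$.

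Suppose $f \in R(D)$ and $D + \divisor(f)$ contains $j$ vertices of $G$. We claim that $f$ is constant on $j$ independent cycles in $\Theta$. Delete each edge of $G$ whose interior contains $p$ or a point of $D + \divisor(f)$. At most $1 + (g-1-j)$ edges are deleted, so at least $j$ independent cycles remain. On each remaining cycle, $f$ is linear away from $E$ and the vertices of $G$, and hence is constant by Lemma~\ref{lem:flat}. Any point of $E$ on such a cycle would therefore appear in $D + \divisor(f)$, and its edge would have been deleted. So the remaining cycles avoid $E$ and lie in $\Theta$, as claimed.

Now suppose $D$ has positive rank. Choose $f, f' \in R(D)$ such that $D + \divisor(f)$ contains $v$ and $D + \divisor(f')$ contains $v'$. Every cycle in $\Theta$ passes through both $v$ and $v'$. By the claim, after adding constants we may assume that $f$ and $f'$ both vanish at $v$ and $v'$. Let $h = \max\{f,f'\}$. Then $D + \divisor(h)$ contains both $v$ and $v'$, so the claim shows that $h$ is constant on $\Theta$. Since $G$ is trivalent, $\Theta$ is a neighborhood of $v$ and $v'$. Hence $D$ itself contains both vertices. This is impossible, because $E$ contains no vertex.
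\end{proof}

For Theorem~\ref{thm:lower}, we show that a divisor of small degree can reach a set of vertices only along a small forest, and then count the forests. Let $Y$ be a nonempty set of edges of $G$, and let $H = G - Y$ be the graph obtained by deleting these edges and keeping all vertices. By a \textbf{piece} of $H$ we mean a component of the graph that remains when the separating edges of $H$ are also deleted. Let $S$ be the set consisting of
\begin{enumerate}
\item the endpoints of the edges in $Y$, and
\item the endpoints of separating edges of $H$ that lie in pieces meeting at least three separating edges.
\end{enumerate}

\begin{lem} \label{lem:sources}
The set $S$ has at most $8|Y|$ elements.
\end{lem}

\begin{proof}
Contracting the pieces of $H$ gives a forest. Since $G$ is bridgeless, each piece that is a leaf of this forest contains an endpoint of an edge in $Y$. So there are at most $2|Y|$ leaves. In any forest, the sum of the valences that are at least 3 is at most three times the number of leaves. Thus there are at most $2|Y|$ vertices of the first kind and $6|Y|$ of the second.
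\end{proof}

A \textbf{path system} for a sequence of vertices $q_1, \ldots, q_r$ is a sequence of paths $P_1, \ldots, P_r$ in $H$, possibly of length zero, such that $P_i$ starts at $q_i$ and ends when it first meets $S \cup P_1 \cup \cdots \cup P_{i-1}$.

\begin{lem} \label{lem:forest}
If the union $P$ of a path system has $m$ edges, then deleting these edges from $H$ lowers its genus by at least $(m - 7r)/2$.
\end{lem}

\begin{proof}
The union $P$ is a forest with at most $r$ components, so it has at most $m + r$ vertices. Call a vertex of $P$ \emph{solitary} if its component in $H - P$ contains no other vertex of $P$. We claim that there are at most $6r$ solitary vertices.

At most $2r$ vertices are endpoints of the paths. Let $v$ be any other solitary vertex. Then $v$ is interior to some $P_i$, has valence 2 in $P$, and is not in $S$. So its third edge $e$ lies in $H$. A cycle of $H$ that leaves $v$ along $e$ must return along an edge of $P$, and would therefore connect $v$ to another vertex of $P$ within $H - P$. Hence $e$ is a separating edge of $H$. Since $v \notin S$, the piece containing $v$ meets at most one separating edge besides $e$. Following $P_i$ from $v$ in both directions, we can leave this piece in at most one of them, so the piece contains an endpoint of $P_i$. There are at most $2r$ such pieces, and each contains at most two such vertices $v$. This proves the claim.

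It follows that at most $(m + r + 6r)/2$ components of $H - P$ meet $P$. Deleting the $m$ edges of $P$ therefore raises the number of components by at most $(m+7r)/2$, and lowers the genus by at least $m - (m+7r)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $D$ be effective of degree $d$ and rank at least $r$. For each point of $D$, choose a closed edge of $G$ that contains it, and let $Y$ be the set of chosen edges. Define $H$ and $S$ as above, so $|S| \leq 8d$ by Lemma~\ref{lem:sources}.

Let $q_1, \ldots, q_r$ be any vertices of $G$, and choose $f$ such that
\[
D' = D + \divisor(f) \geq q_1 + \cdots + q_r.
\]
Let $F$ be the set of edges of $H$ on which $f$ is not constant. At most $d$ edges of $H$ contain a point of $D'$ in their interiors, and $f$ is linear on all other edges of $H$. By Lemma~\ref{lem:flat}, every cycle made of these other edges avoids $F$. Therefore
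\begin{equation} \label{eq:drop}
g(H - F) \geq g(H) - d.
\end{equation}

Each $q_i$ is joined to $S$ by a path with edges in $F$. Otherwise, let $C$ be the union of all paths in $F$ that start at $q_i$, including the trivial path. Since $C$ misses $S$, it contains no point of $D$, and every edge of $G$ that meets $C$ lies in $H$. So $f$ is constant on each edge that meets $C$ and is not contained in it. Hence $\divisor(f)|_C$ has degree zero, and so does $D'|_C$. This contradicts the fact that $D'$ is effective and contains $q_i$.

We can therefore choose a path system for $q_1, \ldots, q_r$ with all its edges in $F$. By Lemma~\ref{lem:forest} and \eqref{eq:drop}, it has at most $m = 2d + 7r$ edges. Note that $m \leq 9d$, since $r \leq d$.

Now count the path systems with at most $m$ edges. There are $\binom{m+r}{r}$ choices for the numbers of edges $m_1, \ldots, m_r$ in the paths. Given the earlier paths, there are at most $|S| + m \leq 17d$ choices for the last vertex of $P_i$, and at most $2^{m_i+1}$ ways to trace $P_i$ back from there. Each of the $(2g-2)^r$ sequences of vertices occurs as the starting points of some system, so
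\[
(2g-2)^r \leq \binom{m+r}{r} (34 d)^r \, 2^m.
\]
Using $\binom{m+r}{r} \leq (10ed/r)^r$ and taking $r$th roots gives
\[
2g - 2 \leq 340 e \cdot 2^7 \cdot (d^2/r) \, 4^{d/r},
\]
which implies the theorem.
\end{proof}

\section{Divisors of logarithmic degree}

Let $G$ be a loopless graph of genus $g$, and let $T$ be a spanning tree with root $s$. Suppose that each edge outside $T$, which we call a \textbf{chord}, joins a vertex to one of its descendants. We call these two vertices the \textbf{top} and the \textbf{bottom} of the chord. Let $\tau_r$ be the largest number of chords whose tops lie in a union of $r$ paths in $T$ starting at $s$.

\begin{prop} \label{prop:tree}
Let $\Gamma$ be a metric on $G$ in which each chord is more than $2g$ times as long as the whole tree $T$. Then $(r + \tau_r) s$ has rank at least $r$, for $1 \leq r \leq g$.
\end{prop}

\begin{proof}
Let $A$ be an effective divisor of degree $r$ supported on vertices, and let $T_A$ be the union of the paths in $T$ from $s$ to the points of $A$. Let $B$ be the sum of $A$ and the tops of all chords whose tops lie in $T_A$. Then $\deg B \leq r + \tau_r \leq 2g$.

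On $T$ there is a function $f$ with $\divisor(f) = B - (\deg B)s$. It is nonincreasing away from the root, has slopes bounded by $2g$, and is locally constant outside $T_A$. If the top of a chord is not in $T_A$, then $f$ has the same value at its two ends, and we extend $f$ over it by a constant. Along any other chord, let $f$ decrease with slope 1 from the top until it reaches its value at the bottom, and then remain constant. The chord is long enough for this. The effect is to move one point of $B - A$ into the chord.

Thus $(r + \tau_r)s + \divisor(f) \geq A$. Since the vertices are rank determining, the proposition follows.
\end{proof}

When $G$ is trivalent, these metrics form a nonempty open subset of the moduli space. It remains to find trivalent graphs for which $\tau_r$ is small.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Start with two vertices joined by three edges, and let $T$ be one of these edges, rooted at either end. Given a chord with bottom $x$, subdivide it at points $a$ and $v$, with $a$ between $x$ and $v$. Add $xa$ and $av$ to $T$, and add a new chord from $a$ to $v$. This operation raises the genus by one, and the graph remains trivalent, loopless, and bridgeless. Each chord still joins a vertex to a descendant.

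Perform the operation in rounds, applying it once to each chord present at the start of the round, and stop as soon as the genus is $g$. Round $j$ begins only if $2^j < g$, and it creates at most $2^j$ new tops. These lie on different branches of $T$, so a path from the root contains at most one of them. Hence
\[
\tau_r \leq 2 + \sum_{j \geq 1, \ 2^j < g} \min\{r, 2^j\} \leq 2 + (2r-2) + r\big(\log_2(g/r) + 1\big).
\]
Proposition~\ref{prop:tree} gives the first statement.

For the second, start with the complete graph on four vertices, and let $T$ be a spanning path rooted at one end. The other end is the bottom of two chords. In each round, for each non-root leaf $x$ of $T$ present at the start of the round and each of the two chords at $x$, do the following. Subdivide the chord at a point $v$ and add $xv$ to $T$. Then subdivide the tree edge immediately above $x$ at a point $a$, and add a new chord from $a$ to $v$. Each such step joins interior points of two distinct edges, so it raises the genus by one and keeps the graph simple, trivalent, and 3-connected. Stop as soon as the genus is $g$.

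Again, round $j$ begins only if $2^j < g$ and creates at most $2^j$ new tops. A path from the root now contains at most two of them. Hence
\[
\tau_r \leq 3 + \sum_{j \geq 1, \ 2^j < g} \min\{2r, 2^j\} \leq 3 + (4r - 2) + 2r \log_2(g/r),
\]
and Proposition~\ref{prop:tree} gives the second statement.
\end{proof}

\end{document}
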